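\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp Pitt inequality via Gaussian integrals]
{Sharp Pitt inequality for Dunkl transform in $L^{2}$ via Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp $L^{2}$ Pitt inequality for the Dunkl
transform, based on Dunkl's Gaussian integral, the inequality
$2uv\le u^{2}+v^{2}$, and Euler's integrals. It covers the whole range of
exponents and uses no spherical harmonics, Bessel functions or Mellin transform.
\end{abstract}

\maketitle

\section{Introduction}

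We write $\ip{x}{y}$ and $|x|$ for the Euclidean scalar product and norm in
$\R^{d}$, $\mathcal{S}(\R^{d})$ for the Schwartz space, and $\widehat{f}$ for the
unitary Fourier transform of $f$. The sharp form of Pitt's inequality is
\begin{equation}\label{eq1.1}
\bigl\||y|^{-\beta}\widehat{f}(y)\bigr\|_{2}\le
2^{-\beta}\,\frac{\Gamma(\frac{d}{4}-\frac{\beta}{2})}{\Gamma(\frac{d}{4}+\frac{\beta}{2})}\,
\bigl\||x|^{\beta}f(x)\bigr\|_{2},\qquad 0\le\beta<d/2.
\end{equation}
I.~Herbst~\cite{Her} and W.~Beckner~\cite{Bec} obtained it from estimates of the
Riesz potential, and D.~Yafaev~\cite{Yaf} from an expansion in spherical
harmonics. This note concerns the analogue of \eqref{eq1.1} for the Dunkl
transform.

Fix a root system $R\subset\R^{d}$ with positive part $R_{+}$, and let
$\sigma_{\alpha}$ be the reflection in the hyperplane $\alpha^{\perp}$. Let
$k\colon R\to[0,\infty)$ be invariant under these reflections, and put
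\[
|k|=\sum_{\alpha\in R_{+}}k(\alpha),\qquad \lambda_{k}=\frac{d}{2}-1+|k|,\qquad
d\mu_{k}(x)=c_{k}\prod_{\alpha\in R_{+}}|\ip{\alpha}{x}|^{2k(\alpha)}\,dx,
\]
where $c_{k}$ is chosen so that $\int e^{-|x|^{2}/2}\,d\mu_{k}(x)=1$. Integrals
with respect to $\mu_{k}$ are always taken over $\R^{d}$, and
$\|\cdot\|_{2,d\mu_{k}}$ is the norm of $L^{2}(\R^{d},d\mu_{k})$. For
$\eta\in\C^{d}$, the Dunkl kernel $u=E_{k}(\cdot,\eta)$ is the real-analytic
solution, with $u(0)=1$, of the system
\begin{equation}\label{eq1.2}
\frac{\partial u(x)}{\partial x_{j}}+\sum_{\alpha\in R_{+}}k(\alpha)\,\alpha_{j}\,
\frac{u(x)-u(\sigma_{\alpha}x)}{\ip{\alpha}{x}}=\eta_{j}u(x),\qquad j=1,\ldots,d.
\end{equation}
The Dunkl transform of $f\in L^{1}(\R^{d},d\mu_{k})$ is
\[
F_{k}(f)(y)=\int f(x)E_{k}(x,-iy)\,d\mu_{k}(x).
\]
It reduces to $\widehat{f}$ when $k\equiv0$.

D.~Gorbachev, V.~Ivanov and S.~Tikhonov~\cite{GIT1} proved that, for
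$0\le\beta<\lambda_{k}+1$ and $f\in\mathcal{S}(\R^{d})$,
\begin{equation}\label{eq1.3}
\bigl\||y|^{-\beta}F_{k}(f)(y)\bigr\|_{2,d\mu_{k}}\le
C(\beta,k)\bigl\||x|^{\beta}f(x)\bigr\|_{2,d\mu_{k}}
\end{equation}
with the sharp constant
\begin{equation}\label{eq1.4}
C(\beta,k)=2^{-\beta}\,
\frac{\Gamma(\frac{1}{2}(\lambda_{k}+1-\beta))}{\Gamma(\frac{1}{2}(\lambda_{k}+1+\beta))}.
\end{equation}
Earlier, S.~Omri~\cite{Omr} had treated the Hankel transform and
F.~Soltani~\cite{Sol} the case $d=1$. Our aim is a simpler proof of this theorem.

We know of two previous approaches. In \cite{GIT1} (see also \cite{GIT2}), $f$ is
expanded in $k$-spherical harmonics, and the Funk--Hecke formula turns $F_{k}$
into a sequence of Hankel transforms. These are diagonalized using the Mellin
transform of the Bessel function. The resulting ratio of gamma functions is then
maximized over the Mellin variable and over the degree of the harmonic.

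The second approach is the one closest to ours. Inequality \eqref{eq1.3}
corresponds to a special case of the sharp weighted $L^{p}$ estimate for the
Dunkl--Riesz potential in \cite[Theorem~1.3]{GIT3}. There the kernel of the
potential is written as an integral of the heat kernel and is seen to be positive.
Its spherical means are computed using the Funk--Hecke formula and the Gegenbauer
translation. The problem is then reduced to a Mellin convolution, whose norm is an
integral of these means that remains to be evaluated.

We also use the positivity of the heat kernel, but we integrate it against
Gaussians instead of over spheres. This removes the spherical means and the Mellin
convolution, and the constant \eqref{eq1.4} comes from one gamma integral and one
beta integral. The estimate itself is Schur's test~\cite{Sch} with a power weight,
a standard device for Hardy-type inequalities; compare the ground state
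representation in \cite{FLS}. Writing powers of $|x|$ as mixtures of Gaussians is
classical too. In particular, K.~Bogdan, B.~Dyda and P.~Kim~\cite{BDK} used heat
kernels to compute the sharp Hardy constants, that is, those of \eqref{eq1.1} for
$\beta\le1$.

Section~\ref{s2} lists the basic facts about $E_{k}$ that we need and gives a
direct proof of its positivity. Inequality \eqref{eq1.3} and its sharpness are
proved in Section~\ref{s3}. The logarithmic uncertainty principle is deduced in
Section~\ref{s4}.

\section{Gaussian integral for Dunkl kernel}\label{s2}

Set
\[
m=\lambda_{k}+1,\qquad q(\xi)=\tfrac{1}{2}(\xi_{1}^{2}+\dots+\xi_{d}^{2}),\quad \xi\in\C^{d},
\]
so that $q(x)=|x|^{2}/2$ for real $x$. The measure $\mu_{k}$ is homogeneous of
degree $2m$ and $\int e^{-q}\,d\mu_{k}=1$. Hence, for measurable $\Phi\ge0$,
\begin{equation}\label{eq2.1}
\int\Phi(q(x))\,d\mu_{k}(x)=\frac{1}{\Gamma(m)}\int_{0}^{\infty}\Phi(u)u^{m-1}\,du.
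\end{equation}

We use the following standard facts from \cite{Dun,Jeu}; see also
\cite[Sect.~2]{Ros3}. The kernel $E_{k}$ extends to an entire function on
$\C^{d}\times\C^{d}$ such that
\[
E_{k}(\xi,\eta)=E_{k}(\eta,\xi),\quad E_{k}(c\xi,\eta)=E_{k}(\xi,c\eta)\ \ (c\in\C),\quad
\overline{E_{k}(\xi,\eta)}=E_{k}(\bar\xi,\bar\eta),
\]
and $E_{k}(x,iy)$ is bounded for $x,y\in\R^{d}$. The transform $F_{k}$ maps
$\mathcal{S}(\R^{d})$ into itself and preserves the norm
$\|\cdot\|_{2,d\mu_{k}}$ (Plancherel's theorem). Finally, for
$\xi,\eta\in\C^{d}$ and $t>0$,
\begin{equation}\label{eq2.2}
\int E_{k}(\xi,y)E_{k}(\eta,y)e^{-tq(y)}\,d\mu_{k}(y)=
t^{-m}e^{(q(\xi)+q(\eta))/t}E_{k}(\xi/t,\eta).
\end{equation}
For $t=1$ this is Dunkl's Gaussian integral, and the general case follows by the
substitution $y\to y/\sqrt{t}$. When $k\equiv0$, it is the usual formula obtained by
completing the square.

The next lemma is due to M.~R\"osler~\cite{Ros2}. We give a proof from
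\eqref{eq1.2} alone, so that her positivity theorem for the intertwining operator
is not needed. The idea of taking a zero of least norm was used by
B.~Schapira~\cite[Lemma~3.1]{Scha} in the trigonometric setting.

\begin{lemma}\label{l1}
We have $E_{k}(x,z)>0$ for all $x,z\in\R^{d}$.
\end{lemma}

\begin{proof}
The function $u=E_{k}(\cdot,z)$ is real and $u(0)=1$. If the claim fails, $u$ has
a zero $x$ of least norm, and $u>0$ in the open ball of radius $|x|$ about the
origin. Multiply \eqref{eq1.2}, taken at the point $rx$, by $x_{j}$ and sum over
$j$. For $0<r<1$ this gives
\[
\frac{d}{dr}\Bigl(r^{|k|}e^{-r\ip{x}{z}}u(rx)\Bigr)=
r^{|k|-1}e^{-r\ip{x}{z}}\sum_{\alpha\in R_{+}}k(\alpha)u(r\sigma_{\alpha}x)\ge0.
\]
So the expression in parentheses is positive and nondecreasing on $(0,1)$. It
cannot then vanish at $r=1$, a contradiction.
\end{proof}

\section{Pitt's inequality for Dunkl transform}\label{s3}

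\begin{theorem}\label{t1}
Let $0\le\beta<\lambda_{k}+1$. Inequality \eqref{eq1.3} holds with the constant
\eqref{eq1.4} for every $f\in L^{1}(\R^{d},d\mu_{k})$, and in particular for every
$f\in\mathcal{S}(\R^{d})$. No smaller constant is possible, even for radial
Schwartz functions.
\end{theorem}

\begin{proof}
The case $\beta=0$ is Plancherel's theorem. For $\beta>0$ put $a=(m+\beta)/2$ and
$b=(m-\beta)/2$, so that $a,b>0$, $a+b=m$ and $a-b=\beta$. Since $|x|^{2}=2q(x)$,
the assertion is that
\begin{equation}\label{eq3.1}
\int q^{-\beta}|F_{k}(f)|^{2}\,d\mu_{k}\le
\frac{\Gamma(b)^{2}}{\Gamma(a)^{2}}\int q^{\beta}|f|^{2}\,d\mu_{k}
\end{equation}
and that this constant is sharp. We shall use Euler's integral
\begin{equation}\label{eq3.2}
q^{-c}=\frac{1}{\Gamma(c)}\int_{0}^{\infty}s^{c-1}e^{-sq}\,ds,\qquad c>0,\quad q>0.
\end{equation}

\emph{The inequality.} For $t>0$ and $x,z\in\R^{d}$ let
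\[
p_{t}(x,z)=t^{-m}e^{-(q(x)+q(z))/t}E_{k}(x/t,z).
\]
This is the Dunkl heat kernel of \cite{Ros1} at time $t/2$. It is symmetric, and it
is positive by Lemma~\ref{l1}. By Fubini's theorem and \eqref{eq2.2} with
$\xi=-ix$, $\eta=iz$,
\begin{equation}\label{eq3.3}
\begin{aligned}
\int e^{-tq}|F_{k}(f)|^{2}\,d\mu_{k}
&=\iint f(x)\overline{f(z)}\,p_{t}(x,z)\,d\mu_{k}(z)\,d\mu_{k}(x)\\
&\le\int|f(x)|^{2}q(x)^{a}\int p_{t}(x,z)q(z)^{-a}\,d\mu_{k}(z)\,d\mu_{k}(x).
\end{aligned}
\end{equation}
The second line follows from the symmetry and positivity of $p_{t}$ and the
inequality
\begin{equation}\label{eq3.4}
2|f(x)f(z)|\le|f(x)|^{2}\,\frac{q(x)^{a}}{q(z)^{a}}+|f(z)|^{2}\,\frac{q(z)^{a}}{q(x)^{a}}.
\end{equation}
From now on all integrands are nonnegative, so the order of integration may be
changed freely. Integrate \eqref{eq3.3} against $t^{\beta-1}\,dt/\Gamma(\beta)$ and
apply \eqref{eq3.2} to $q^{-\beta}$ and to $q(z)^{-a}$. We get
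\begin{equation}\label{eq3.5}
\int q^{-\beta}|F_{k}(f)|^{2}\,d\mu_{k}\le\int|f|^{2}q^{a}J\,d\mu_{k},
\end{equation}
where
\[
J(x)=\frac{1}{\Gamma(\beta)\Gamma(a)}\int_{0}^{\infty}\!\!\int_{0}^{\infty}
t^{\beta-1}s^{a-1}\int p_{t}(x,z)e^{-sq(z)}\,d\mu_{k}(z)\,ds\,dt.
\]
By \eqref{eq2.2} with $\xi=x/t$, $\eta=0$ and $s+1/t$ in place of $t$, the innermost
integral equals $(1+st)^{-m}e^{-sq(x)/(1+st)}$. Substituting $t=\tau/s$ and using
\eqref{eq3.2} once more, we find for $x\ne0$ that
\begin{align*}
J(x)&=\frac{1}{\Gamma(\beta)\Gamma(a)}\int_{0}^{\infty}\frac{\tau^{\beta-1}}{(1+\tau)^{m}}
\int_{0}^{\infty}s^{b-1}e^{-sq(x)/(1+\tau)}\,ds\,d\tau\\
&=\frac{\Gamma(b)\,q(x)^{-b}}{\Gamma(\beta)\Gamma(a)}
\int_{0}^{\infty}\frac{\tau^{\beta-1}}{(1+\tau)^{a}}\,d\tau
=\frac{\Gamma(b)^{2}}{\Gamma(a)^{2}}\,q(x)^{-b}.
\end{align*}
The last step uses the beta integral $B(\beta,b)=\Gamma(\beta)\Gamma(b)/\Gamma(a)$.
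Since $a-b=\beta$, inequality \eqref{eq3.5} is exactly \eqref{eq3.1}.

\emph{Sharpness.} For $N>1$ and $c>0$, truncate \eqref{eq3.2} to get the radial
Schwartz function
\[
h_{c}=\int_{1/N}^{N}s^{c-1}e^{-sq}\,ds.
\]
Formula \eqref{eq2.2} with $\eta=0$ gives $F_{k}(e^{-sq})=s^{-m}e^{-q/s}$, so the
substitution $s\to1/s$ shows that $F_{k}(h_{a})=h_{b}$. Thus, for $f=h_{a}$, the
integrals on the left and right of \eqref{eq3.1} are $I_{b}$ and $I_{a}$, where
$I_{c}=\int q^{2c-m}h_{c}^{2}\,d\mu_{k}$. By \eqref{eq2.1},
\begin{align*}
\Gamma(m)I_{c}&=\int_{0}^{\infty}\Bigl(\int_{u/N}^{uN}v^{c-1}e^{-v}\,dv\Bigr)^{2}\frac{du}{u}\\
&=\int_{0}^{\infty}\!\!\int_{0}^{\infty}(vw)^{c-1}e^{-v-w}
\bigl(2\ln N-|\ln(v/w)|\bigr)_{+}\,dv\,dw,
\end{align*}
where we expanded the square and integrated in $u$ first. By monotone convergence,
$\Gamma(m)I_{c}/(2\ln N)\to\Gamma(c)^{2}$ as $N\to\infty$. Therefore
$I_{b}/I_{a}\to\Gamma(b)^{2}/\Gamma(a)^{2}$.
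\end{proof}

The proof also shows that there is no extremiser when $\beta>0$. Indeed, if the two
sides of \eqref{eq3.1} are finite and equal, then \eqref{eq3.4} is an equality
almost everywhere, because $p_{t}>0$. Hence $|f|$ is a multiple of $q^{-a}$. Since
$\int q^{\beta-2a}\,d\mu_{k}=\infty$ by \eqref{eq2.1}, we must have $f=0$. For
$\beta\ge\lambda_{k}+1$, the function $f=e^{-q}$ shows that \eqref{eq1.3} fails with
any constant.

The inequality for the Hankel transform \cite{Omr,GIT1} is now a special case. For
$\lambda\ge-1/2$, let $j_{\lambda}$ be the Bessel function normalized by
$j_{\lambda}(0)=1$, and set
\[
d\nu_{\lambda}(r)=\frac{r^{2\lambda+1}\,dr}{2^{\lambda}\Gamma(\lambda+1)},\qquad
H_{\lambda}(f)(\rho)=\int_{0}^{\infty}f(r)j_{\lambda}(\rho r)\,d\nu_{\lambda}(r).
\]

\begin{corollary}\label{c1}
If $\lambda\ge-1/2$, $0\le\beta<\lambda+1$ and $f\in L^{1}(\R_{+},d\nu_{\lambda})$,
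then
\[
\|\rho^{-\beta}H_{\lambda}(f)(\rho)\|_{2,d\nu_{\lambda}}\le
2^{-\beta}\,\frac{\Gamma(\frac{1}{2}(\lambda+1-\beta))}{\Gamma(\frac{1}{2}(\lambda+1+\beta))}\,
\|r^{\beta}f(r)\|_{2,d\nu_{\lambda}}.
\]
The constant is sharp on Schwartz functions.
\end{corollary}

\begin{proof}
Take $d=1$, $R=\{\pm1\}$ and $k=\lambda+1/2$. The even part of $E_{k}(x,-iy)$ is
$j_{\lambda}(xy)$ (see \cite[Sect.~2]{Ros3}). On even functions, therefore, $\mu_{k}$
and $F_{k}$ become $\nu_{\lambda}$ and $H_{\lambda}$, and Theorem~\ref{t1} applies.
\end{proof}

\section{Logarithmic uncertainty principle for Dunkl transform}\label{s4}

For completeness we recover the application given in \cite{GIT1}, by the
differentiation argument of Beckner~\cite{Bec}. Let $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{t2}
Every $f\in\mathcal{S}(\R^{d})$ satisfies
\begin{multline}\label{eq4.1}
\int\ln|x|\,|f(x)|^{2}\,d\mu_{k}(x)+\int\ln|y|\,|F_{k}(f)(y)|^{2}\,d\mu_{k}(y)\\
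\ge\Bigl(\psi\Bigl(\frac{\lambda_{k}+1}{2}\Bigr)+\ln2\Bigr)\|f\|_{2,d\mu_{k}}^{2}.
\end{multline}
\end{theorem}

\begin{proof}
By Theorem~\ref{t1}, the function
\[
\varphi(\beta)=C(\beta,k)^{2}\int|x|^{2\beta}|f(x)|^{2}\,d\mu_{k}(x)-
\int|y|^{-2\beta}|F_{k}(f)(y)|^{2}\,d\mu_{k}(y)
\]
is nonnegative on $[0,m)$, and $\varphi(0)=0$ by Plancherel's theorem. Both $f$ and
$F_{k}(f)$ are Schwartz functions, so \eqref{eq2.1} justifies differentiation under
the integral signs near $\beta=0$. Hence $\varphi'(0+)\ge0$. Since $C(0,k)=1$ and
the derivative of $C(\beta,k)$ at $\beta=0$ is $-\ln2-\psi(m/2)$, this is
\eqref{eq4.1}.
\end{proof}

\end{document}
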